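\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\sce}{\mathscr{C}}
\newcommand{\sde}{\mathscr{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\EO}{E\mathcal{O}}
\newcommand{\EP}{E\mathcal{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\mathbf{N}}
\DeclareMathOperator{\defl}{def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fit}{Fit}
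\DeclareMathOperator{\Map}{Map}

\title{Deflating induction formulae, and Bouc's conjecture on $B$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Bouc's conjecture that a finite group is nilpotent whenever its largest quotient $B$-group is, and Th\'evenaz's analogous conjecture for solvable groups. Equivalently, the explicit induction formulae attached to nilpotent and to solvable subgroups commute with passage to quotient groups. The proof does not use the classification of finite simple groups, and it lifts to a homotopy equivalence between Dwyer's subgroup decomposition spaces. Using the Schreier conjecture, we then compute the deflation number of every minimal normal subgroup, which gives a criterion for an arbitrary finite group to be a $B$-group.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.} Primary 19A22; Secondary 20D10, 20D30, 55P91.

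\tableofcontents

\section{Introduction}

Throughout, $G$ is a finite group, $N$ is a normal subgroup of $G$, and $\Omega(G)$ is the Burnside ring of $G$ with rational coefficients. The classical \textbf{explicit induction formulae} are linearizations of the element
\begin{equation}\label{lambda}
 \lambda_{\sce}=\sum_{H\in\sce}\frac{-\mu_{\sce_+}(H,\infty)}{|G:H|}\,[G/H]\in\Omega(G)\,,
\end{equation}
where $\sce$ is a conjugation-invariant set of subgroups and $\sce_+$ is the poset $\sce$ with a new top element $\infty$. The cyclic subgroups give Brauer's form of Artin's theorem. The subgroups that are \textbf{cyclic modulo $p$}, meaning that $H/O_p(H)$ is cyclic, give Webb's formula \cite{webb}. Bahran \cite[Theorem A]{bahran} identified $\lambda_{\sce}$ with the series Lefschetz invariant of Dwyer's subgroup decomposition category $\EO_{\sce}$, and examined when it is compatible with restriction.

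Our subject is compatibility with \textbf{deflation}, the linear map
\[
 \defl\colon\Omega(G)\to\Omega(G/N),\qquad [X]\mapsto[X/N]\,.
\]
On representations this is the passage to coinvariants. It is controlled by Bouc's \textbf{deflation numbers}
\[
 m_{G,N}=\frac{1}{|G|}\sum_{YN=G}|Y|\,\mu(Y,G)\,,
\]
where $\mu$ is the M\"obius function of the subgroup lattice. One calls $G$ a \textbf{$B$-group} if $m_{G,N}=0$ for all $N\neq1$. The $B$-groups index the composition factors of the rational Burnside biset functor. Every finite group has a largest quotient $\beta(G)$ which is a $B$-group, and $\beta(G)\cong G/N$ for any $N$ that is maximal subject to $m_{G,N}\neq0$ \cite[Chapter 5]{bouc-book}. For a class of groups closed under quotients, the formula \eqref{lambda} commutes with deflation exactly when membership in the class can be read off from $\beta(G)$; see Proposition \ref{canon}. The formulae of Brauer and Webb pass this test:

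\begin{thm}[Bouc \cite{bouc-book}, Baumann \cite{baumann}]\label{known}
The group $G$ is cyclic if and only if $\beta(G)=1$. It is cyclic modulo $p$ if and only if $\beta(G)$ is.
\end{thm}

Both statements can be explained by linearizing, in characteristic $0$ and $p$ respectively. Bouc \cite{bouc-conj} conjectured that nilpotency is also detected by $\beta(G)$, and proved this for solvable $G$. Th\'evenaz proposed the same statement for solvability (see \cite{bouc-conj,xu}). To our knowledge both conjectures have remained open. We prove them in a common generalization.

A \textbf{saturated formation} is a class of finite groups which is closed under quotients and subdirect products, and contains $G$ whenever it contains $G/\Phi(G)$. We call a saturated formation \textbf{admissible} if it consists of solvable groups and contains every nilpotent group. The nilpotent groups, the supersolvable groups, the groups of Fitting height at most $h\geq1$, and the solvable groups are examples.

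\begin{thmx}\label{A}
A finite group $G$ is nilpotent if and only if $\beta(G)$ is nilpotent, and it is solvable if and only if $\beta(G)$ is solvable. More generally, for every admissible formation $\fF$ we have $G\in\fF$ if and only if $\beta(G)\in\fF$.
\end{thmx}

The main step concerns the Fitting subgroup $\Fit(G)$ and needs no solvability hypothesis.

\begin{thmx}\label{B}
If $m_{G,N}\neq0$, then $\Fit(G/N)=\Fit(G)N/N$.
\end{thmx}

These numerical statements have counterparts for spaces. For a class $\fF$, call a map of $G$-CW complexes an \textbf{$\fF$-equivalence} if it is a homotopy equivalence on the fixed points of every subgroup that belongs to $\fF$. We use the symbol $\EO_{\sce}$ also for the classifying space of Dwyer's category.

\begin{thmx}\label{C}
Let $\fF$ be an admissible formation. Let $\sce$ and $\sde$ be the sets of subgroups of $G$ and of $G/N$, respectively, that belong to $\fF$.
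\begin{enumerate}
\item If $f\colon X\to X'$ is an $\fF$-equivalence of $G$-CW complexes, then $X/N\to X'/N$ is an $\fF$-equivalence of $G/N$-CW complexes.
\item There is a $G/N$-homotopy equivalence $\EO_{\sce}/N\simeq\EO_{\sde}$.
\item We have $\defl(\lambda_{\sce})=\lambda_{\sde}$.
\end{enumerate}
\end{thmx}

Theorems \ref{A}, \ref{B} and \ref{C} are independent of the classification of finite simple groups. Granting one consequence of the classification, the \textbf{Schreier conjecture} that $\Out(S)$ is solvable for every finite simple group $S$, we can compute the deflation numbers. They are multiplicative along a chief series, so it is enough to treat a minimal normal subgroup $N$. If $N$ is abelian and has $c$ complements, then $m_{G,N}=1-c/|N|$ directly from the definition. The remaining case is as follows.

\begin{thmx}\label{D}
Let $N$ be a nonabelian minimal normal subgroup of $G$, and let $S$ be a simple factor of $N$. Put $Q=G/N$ and $Q_S=\Nm_G(S)/N$, and let $\omega\colon Q_S\to\Out(S)$ be induced by conjugation. For $Q_S\leq R\leq Q$, let $n(R)$ be the number of $\Inn(S)$-conjugacy classes of homomorphisms $\alpha\colon R\to\Aut(S)$ such that $\alpha(R)\geq\Inn(S)$ and $\alpha|_{Q_S}$ lifts $\omega$. Then
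\[
 m_{G,N}=-\sum_{Q_S\leq R\leq Q}\mu(Q_S,R)\,n(R)\,.
\]
\end{thmx}

The sum runs over subgroups of the quotient only, and needs no knowledge of the subgroup lattice of $N$. It follows that $G$ is a $B$-group if and only if each abelian minimal normal subgroup $N$ has exactly $|N|$ complements and the sum above vanishes for each nonabelian one. For instance, every almost simple group is a $B$-group. We also get a sharpening of the solvable case of Theorem \ref{A}, again using the Schreier conjecture.

\begin{thmx}\label{E}
The groups $G$ and $\beta(G)$ have the same nonabelian simple sections. Moreover, the conclusions of Theorem \ref{C} hold when $\fF$ is the class of groups having no section in a prescribed set of nonabelian simple groups.
\end{thmx}

Our last application is to the Dirichlet polynomial $P(G,s)=\sum_{Y\leq G}\mu(Y,G)|G:Y|^{-s}$, whose reciprocal is the probabilistic zeta function. It factors as $P(G/N,s)\,P_{G,N}(s)$, where $P_{G,N}(s)$ is the part of the sum with $YN=G$ \cite{brown}. In particular $P_{G,N}(1)=m_{G,N}$.

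\begin{thmx}\label{F}
If $\Fit(N)=1$, then $P_{G,N}'(1)=-m_{G,N}\log|N|$. Consequently, if $N$ is a nonabelian minimal normal subgroup whose simple factors are not sections of $G/N$, then $P_{G,N}(s)$ vanishes to order at least two at $s=1$.
\end{thmx}

\subsection{Outline}

Section \ref{tools} attaches to the pair $(G,N)$ a space $\M_{G,N}$ which categorifies $m_{G,N}$. Lemma \ref{compare} lets us compute both from any $G$-complex that has the right fixed points at certain subgroups. We apply it to a poset of $p$-subgroups, whose orbit space is equivariantly contractible by Proposition \ref{matching}. This proves Theorem \ref{B}. Section \ref{formulae} deduces everything else, along the following lines:
\[
\begin{array}{ccccccc}
\text{Proposition \ref{matching}}&\Rightarrow&\text{Theorem \ref{fitting}}&\Rightarrow&\text{Proposition \ref{solvable}}&\Rightarrow&\text{Theorems \ref{A}, \ref{C}}\\
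\Downarrow&&\Downarrow&&\Downarrow\\
\text{Theorem \ref{F}}&&\text{Theorem \ref{B}}&&\text{Theorems \ref{D}, \ref{E}}
\end{array}
\]
The second sentence of Theorem \ref{F} also uses Theorem \ref{D}.

\subsection{Related work}

\begin{enumerate}
\item Besides Theorem \ref{known} and Bouc's solvable case, Xu and Zhang \cite{xu} verified the conjectures for certain groups in which a nonabelian composition factor occurs only once, excluding several families of Lie type. A typical case outside Theorem \ref{known} is $N=\mathrm{PSL}_6(7^6)$, extended by its diagonal and field automorphisms so that $G/N\cong C_6\times C_6$.

\item Symonds \cite{symonds} proved Webb's conjecture that the orbit space of the $p$-subgroup complex is contractible. Bux \cite{bux} and Steinberg \cite{steinberg} gave proofs by Morse theory. The pairing of chains in Proposition \ref{matching} is the one Steinberg uses, and the reduction to normal chains follows Th\'evenaz--Webb \cite{thev-webb}. What we add is that the pairing works relative to a normal subgroup and commutes with the action of the quotient group, and that this controls deflation.

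\item For solvable $G$, the group theory behind Theorem \ref{C} is Gasch\"utz's theory of covering subgroups \cite{gaschutz}, and we use his key lemma in Theorem \ref{formation}. Covering subgroups need not exist in a nonsolvable group. Theorem \ref{C}(2) is a substitute which holds in every finite group.

\item The counting of lifts in Section \ref{nonabelian} goes back to Hall \cite{hall}. Jim\'enez-Seral \cite{seral} related the coefficients of $P_{G,N}(s)$ to those of an almost simple group through the substitution $s\mapsto1+k(s-1)$, which also appears in our proof. The case of Theorem \ref{F} in which $G=N$ is simple was conjectured by Boston and proved by Shareshian \cite{shareshian}.
\end{enumerate}

\section{Supplements, orbit spaces, Sylow subgroups}\label{tools}

\subsection{Deflation numbers and deflation spaces}

A \textbf{supplement} is a subgroup $Y\leq G$ with $YN=G$. A \textbf{$G$-complex} is a $G$-CW complex, and an \textbf{equivalence} is a homotopy equivalence. We use the equivariant Whitehead theorem without comment.

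For $x\in\Omega(G)$, let $x^Y\in\mathbb{Q}$ be its mark at $Y$, so that $[X]^Y=|X^Y|$ for a finite $G$-set $X$. The primitive idempotent with mark $1$ at the conjugates of $Y$ and mark $0$ elsewhere is
\begin{equation}\label{idempotent}
 \eps_Y=\frac{1}{|\Nm_G(Y)|}\sum_{Z\leq Y}|Z|\,\mu(Z,Y)\,[G/Z]\,,
\end{equation}
by Gluck \cite{gluck} and Yoshida \cite{yoshida}. Note that $\eps_G$ restricts to zero on every proper subgroup.

For a $G$-complex $X$ put
\[
 T(X)=T_{G,N}(X)=(X/N)^{G/N}\,.
\]
This has one cell for each equivariant cell $G/Y\times D^k$ of $X$ in which $Y$ is a supplement. The functor $T$ preserves homotopies, cell attachments, and products with spaces on which $G$ acts trivially. Moreover
\begin{equation}\label{orbit}
 T_{G,N}(G/Y\times X)=
 \begin{cases}T_{Y,Y\cap N}(X)&\text{if $Y$ is a supplement,}\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
If $A\trianglelefteq G$ acts trivially on $X$, then $T_{G,N}(X)=T_{G/A,NA/A}(X)$.

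The numerical version of $T$ is the linear map $t=t_{G,N}\colon\Omega(G)\to\mathbb{Q}$ given by $t(x)=(\defl x)^{G/N}$. It sends $[G/Y]$ to $1$ if $Y$ is a supplement, and to $0$ otherwise. By \eqref{idempotent} we have $t(\eps_G)=m_{G,N}$. More generally, expanding $x$ in the primitive idempotents gives
\begin{equation}\label{marks}
 t(x)=\sum_{Y}\frac{m_{Y,Y\cap N}}{|\Nm_G(Y):Y|}\,x^Y\,,
\end{equation}
where $Y$ runs over representatives for the conjugacy classes of supplements. If $X$ is a finite $G$-complex with Lefschetz invariant $\Lambda(X)\in\Omega(G)$, then $\Lambda(X)^Y=\chi(X^Y)$ and $t(\Lambda(X))=\chi(T(X))$.

Let $\EP_G$ be the universal $G$-complex for proper subgroups. It has no $G$-fixed point, and the fixed points of every proper subgroup are contractible. Every $G$-complex without $G$-fixed points maps to it.

\begin{defn}
The \textbf{deflation space} of $(G,N)$ is $\M_{G,N}=T(\EP_G)$. The pair $(G,N)$ is \textbf{null} if $m_{G,N}=0$ and $\M_{G,N}$ is contractible. A supplement $Y$ is \textbf{null} if the pair $(Y,Y\cap N)$ is null.
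\end{defn}

\begin{rem}
With Dwyer's model for $\EP_G$, the space $\M_{G,N}$ is the classifying space of the orbit category of proper supplements. The series Euler characteristic of that category, in the sense of Berger--Leinster \cite{berger}, is $1-m_{G,N}$. It is not a homotopy invariant, and neither condition in the definition implies the other. The pair $(C_2\times C_2,C_2)$ has $m=0$ and a disconnected deflation space, while $(C_6,C_6)$ has $m=1/3$ and a contractible one.
\end{rem}

\subsection{Comparison and transitivity}

The next lemma says that $t$ and $T$ do not see null supplements.

\begin{lem}\label{compare}
\begin{enumerate}
\item If $x\in\Omega(G)$ has $x^Y=0$ for every supplement $Y$ with $m_{Y,Y\cap N}\neq0$, then $t(x)=0$.
\item Let $f\colon X\to X'$ be a map of $G$-complexes. If $f^Y$ is an equivalence for every supplement $Y$ such that $\M_{Y,Y\cap N}$ is not contractible, then $T(f)$ is an equivalence.
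\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{marks}. We prove (2) by induction on $|G|$. By \eqref{orbit} and the inductive hypothesis, $T(\mathrm{id}_Z\times f)$ is an equivalence whenever $Z$ is an orbit $G/Y$ with $Y\neq G$. Attaching cells, we find that the same holds for $Z=\EP_G$.

Consider the double mapping cylinder of
\begin{equation}\label{cylinder}
 X^G\longleftarrow \EP_G\times X^G\longrightarrow \EP_G\times X\,.
\end{equation}
Its projection to $X$ is an equivalence on the fixed points of every subgroup, hence a $G$-equivalence. Therefore $T(X)$ is, naturally in $X$, the homotopy pushout of
\[
 X^G\longleftarrow \M_{G,N}\times X^G\longrightarrow T(\EP_G\times X)\,.
\]
If $\M_{G,N}$ is contractible, then $T(\EP_G\times X)\to T(X)$ is an equivalence, and we are done. Otherwise $f^G$ is an equivalence by hypothesis, so $f$ induces an equivalence on each of the three terms.
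\end{proof}

\begin{cor}\label{model}
Let $X$ be a $G$-complex with $X^G=\emptyset$. Suppose that $X^Y$ is contractible for every proper supplement $Y$ that is not null. Then $\M_{G,N}\simeq T(X)$. If $X$ is finite, then also $1-m_{G,N}=\chi(T(X))$.
\end{cor}

\begin{proof}
Apply Lemma \ref{compare} to a map $X\to\EP_G$ and to the element $\Lambda(X)-(1-\eps_G)$.
\end{proof}

The first identity below is Bouc's \cite[Chapter 5]{bouc-book}.

\begin{lem}\label{transitive}
Let $K\trianglelefteq G$ with $K\leq N$. Then
\[
 m_{G,N}=m_{G,K}\,m_{G/K,N/K}\qquad\text{and}\qquad \M_{G,N}\simeq\M_{G,K}*\M_{G/K,N/K}\,,
\]
where $*$ is the join. In particular $(G,N)$ is null if either $(G,K)$ or $(G/K,N/K)$ is null.
\end{lem}

\begin{proof}
The deflation of $\eps_G$ to $G/K$ has mark $0$ at each proper subgroup and mark $m_{G,K}$ at $G/K$. So it equals $m_{G,K}\,\eps_{G/K}$. Now apply $t_{G/K,N/K}$.

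Similarly, put $Z=\EP_G/K$. Since $\EP_G$ is equivariantly contractible for each proper subgroup of $G$, the proper subgroups of $G/K$ have contractible fixed points on $Z$. Thus the projection $\EP_{G/K}\times Z\to\EP_{G/K}$ is a $G/K$-equivalence. As $Z^{G/K}=\M_{G,K}$, the cylinder \eqref{cylinder} gives $Z\simeq\M_{G,K}*\EP_{G/K}$. Now apply $T_{G/K,N/K}$.
\end{proof}

\subsection{Orbit spaces of $p$-subgroup posets}

Fix a prime $p$ and a normal subgroup $L\geq N$ of $G$ such that $L/N$ is a $p$-group. Consider the $G$-poset
\[
 \cS=\{P\leq L : P\text{ is a $p$-group and }PN=L\}\,.
\]
Any $p$-subgroup of $L$ that contains a member of $\cS$ is in $\cS$. Let $\Delta$ be the subcomplex of the order complex $|\cS|$ formed by the \textbf{normal chains}, that is, the chains $\sigma=(P_0<\dots<P_k)$ in which each $P_i$ is normal in $P_k$. We write $G_\sigma$, $L_\sigma$ and $N_\sigma$ for the stabilizers of $\sigma$, and $[\sigma]$ for its $N$-orbit.

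The terms of a chain have distinct orders. Hence each closed simplex of $\Delta$ embeds in $\Delta/N$, and an element of $G$ that stabilizes a cell of $\Delta/N$ fixes it pointwise. So the cells of $T(\Delta)$ are the $G$-stable orbits $[\sigma]$.

\begin{prop}\label{matching}
\begin{enumerate}
\item The inclusion $\Delta\to|\cS|$ is a $G$-equivalence.
\item The Sylow $p$-subgroups of $L$ form one vertex of $T(\Delta)$. The other cells of $T(\Delta)$ fall into pairs $\{[\sigma],[\sigma^+]\}$, where $\sigma^+$ is obtained from $\sigma$ by adding a term at the top.
\item The space $T(|\cS|)$ is contractible.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $Y\leq G$. Build both $\Delta^Y$ and $|\cS^Y|$ by adding the vertices $R\in\cS^Y$ in order of increasing size. Each step attaches a cone. In $|\cS^Y|$ its base is the order complex of $\cS^Y_{<R}$. In $\Delta^Y$ its base is the order complex of the subposet of $\cS^Y_{<R}$ consisting of the normal subgroups of $R$. A proper subgroup of the $p$-group $R$ has proper normal closure, so taking normal closures in $R$ is a deformation retraction of the first poset onto the second. By induction, $\Delta^Y\to|\cS^Y|$ is an equivalence.

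(2) Let $\sigma=(P_0<\dots<P_k)$ be a normal chain. Then $P_k$ is a normal $p$-subgroup of $L_\sigma$. Call $\sigma$ \textbf{full} if $P_k$ is a Sylow $p$-subgroup of $L_\sigma$.

If $\sigma$ is not full, choose a Sylow $p$-subgroup $U$ of $L_\sigma$ and put
\[
 \sigma^+=(P_0<\dots<P_k<U)\,.
\]
This is a full normal chain. Since $P_0\leq U$ and $P_0N=L$, we have $L_\sigma=N_\sigma U$. Hence all choices of $U$ are conjugate under $N_\sigma$, and $[\sigma^+]$ depends only on $[\sigma]$.

Conversely, let $\tau=(P_0<\dots<P_k)$ be full. Recall that a $p$-subgroup which is Sylow in its normalizer is a Sylow subgroup. If $k\geq1$ and $\sigma$ is $\tau$ without its top term, then $L_\tau$ is the normalizer of $P_k$ in $L_\sigma$. So $P_k$ is Sylow in $L_\sigma$, and $[\tau]=[\sigma^+]$. If $k=0$, then $P_0$ is Sylow in $L$. The Sylow $p$-subgroups of $L$ form a single $N$-orbit, because $L=NP_0$, and this orbit is $G$-stable.

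Thus $[\sigma]\mapsto[\sigma^+]$ is a bijection from the orbits of chains that are not full to the orbits of full chains of positive dimension. It commutes with conjugation by $G$, so it restricts to the $G$-stable orbits.

(3) Let $h(\sigma)$ be the order of a Sylow $p$-subgroup of $L_\sigma$, so that $h(\sigma)=h(\sigma^+)$. Build $T(\Delta)$ from the Sylow vertex by adding the pairs in order of decreasing $h$, and for equal $h$ in order of increasing dimension.

Let $U$ be the top term of $\sigma^+$, and let $\tau\neq\sigma$ be a facet of $\sigma^+$. Then $U$ is the top term of $\tau$, and $h(\tau)\geq|U|=h(\sigma)$. If the inequality is strict, $[\tau]$ has already been added. If not, $\tau$ is full. Then $[\tau]$ is either the Sylow vertex or the larger member of a pair of smaller dimension, and again it has already been added. So each step attaches a simplex along all of its facets but one, which does not change the homotopy type. Hence $T(\Delta)$ is contractible, and so is $T(|\cS|)$ by (1).
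\end{proof}

\subsection{Lifting the Fitting subgroup}

The following theorem contains Theorem \ref{B}, since $\Fit(G)$ is the product of the subgroups $O_p(G)$.

\begin{thm}\label{fitting}
If $O_p(G)N/N\neq O_p(G/N)$ for some prime $p$, then $(G,N)$ is null.
\end{thm}

\begin{proof}
We fix $p$ and use induction on $|G|$. Define $L$ by $L/N=O_p(G/N)$, and let $\cS$ be as above. A member of $\cS$ that is normal in $G$ would lie in $O_p(G)$ and force $O_p(G)N=L$. Hence $\cS^G=\emptyset$.

Let $Y$ be a proper supplement that is not null. By induction, $O_p(Y)$ maps onto $O_p(Y/(Y\cap N))$. Through the isomorphism $Y/(Y\cap N)\cong G/N$, this says that $O_p(Y)N=L$. So $O_p(Y)\in\cS^Y$. Every $P\in\cS^Y$ is normalized by $O_p(Y)$, so $P\,O_p(Y)$ also lies in $\cS^Y$. The inequalities
\[
 P\leq P\,O_p(Y)\geq O_p(Y)
\]
show that $|\cS^Y|$ is contractible.

Corollary \ref{model} therefore applies to the finite $G$-complex $|\cS|$. By Proposition \ref{matching}(3), the space $\M_{G,N}$ is contractible and $1-m_{G,N}=1$.
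\end{proof}

\section{Deflation formulae}\label{formulae}

\subsection{Nilpotent and solvable quotients}

\begin{prop}\label{solvable}
If $N$ is a nonabelian minimal normal subgroup of $G$ and $G/N$ is solvable, then $(G,N)$ is null.
\end{prop}

\begin{proof}
We use induction on $|G|$. Suppose first that $G=N$, so that $G$ is a nonabelian simple group. By M\"obius inversion, $m_{G,G}$ is the proportion of elements that generate $G$, which is zero. The space $\M_{G,G}$ is $\EP_G/G$. It is simply connected by Armstrong's theorem \cite{armstrong}, because $\EP_G$ is simply connected and every element of $G$ has a fixed point on it. A Sylow $p$-subgroup $P$ is proper, so $\EP_G/P$ is contractible. By the transfer \cite[Chapter III]{bredon}, $\EP_G/G$ is then $\mathbb{Z}_{(p)}$-acyclic. This holds for every $p$, so $\M_{G,G}$ is contractible.

Now suppose $G\neq N$, so that $\Fit(G/N)\neq1$. Put $A=\Fit(G)$. If $A=1$, we are done by Theorem \ref{fitting}. So assume $A\neq1$. We have $A\cap N=1$, hence $A$ centralizes $N$.

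We claim that no proper supplement $Y$ satisfies $YA=G$. Otherwise $Y\cap N$ would be normal in $G$, and therefore trivial. Then $Y\cong G/N$ would be solvable, and so would $G=YA$, which is absurd.

View $\EP_{G/A}$ and $\eps_{G/A}$ as a $G$-complex and an element of $\Omega(G)$ by inflation. By the claim, a map $\EP_{G/A}\to\EP_G$ is an equivalence on the fixed points of every supplement, and $\eps_{G/A}$ and $\eps_G$ have the same mark at every supplement. Lemma \ref{compare} gives
\[
 \M_{G,N}\simeq\M_{G/A,NA/A}\qquad\text{and}\qquad m_{G,N}=m_{G/A,NA/A}\,.
\]
The subgroup $NA/A$ is a nonabelian minimal normal subgroup of $G/A$ with solvable quotient, so the inductive hypothesis applies.
\end{proof}

\begin{thm}\label{formation}
Let $\fF$ be an admissible formation. If $G/N\in\fF$ and $G\notin\fF$, then $(G,N)$ is null.
\end{thm}

\begin{proof}
In a chief series of $G$ passing through $N$, there are consecutive terms $K<K'\leq N$ with $G/K\notin\fF$ and $G/K'\in\fF$. By Lemma \ref{transitive}, it suffices to show that $(G/K,K'/K)$ is null. So we may assume that $N$ is a minimal normal subgroup. If it is nonabelian, Proposition \ref{solvable} applies.

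Suppose $N$ is abelian, so that $G$ is solvable. The proper supplements are exactly the complements to $N$, and these are maximal subgroups. We recall Gasch\"utz's argument that they form one conjugacy class. A complement exists, because $N\not\leq\Phi(G)$ by saturation. Let $U$ and $U'$ be complements, and let $C$ be the core of $U$. If $C\not\leq U'$, then $G/C$ is a quotient of $U'\cong G/N$. So $G/C\in\fF$, and $C\cap N=1$ gives $G\in\fF$, a contradiction. By symmetry $U$ and $U'$ have the same core. Maximal subgroups of a solvable group with the same core are conjugate, by Ore's theorem \cite[A.16.1]{doerk}.

The complement $U$ is not normal, since otherwise $G=U\times N$ would lie in $\fF$. So $U$ is self-normalizing, and every proper supplement has exactly one fixed point on $G/U$. Corollary \ref{model} applies to $X=G/U$, and $T(G/U)$ is a point.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{A}}]
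Write $\beta(G)=G/N$ with $m_{G,N}\neq0$. If $G\in\fF$, then so is its quotient $\beta(G)$. If $\beta(G)\in\fF$, then $G\in\fF$ by Theorem \ref{formation}.
\end{proof}

\subsection{Nonabelian minimal normal subgroups}\label{nonabelian}

In this subsection we use the Schreier conjecture. It enters only through the following consequence of Proposition \ref{solvable}, in which $S$ is a nonabelian simple group, identified with $\Inn(S)$:
\begin{equation}\label{almost}
 \text{if $S\leq B\leq\Aut(S)$, then the pair $(B,S)$ is null.}
\end{equation}
Given a finite group $R$ and a homomorphism $\theta\colon R\to\Out(S)$, let $E_\theta$ be the fibre product $R\times_{\Out(S)}\Aut(S)$. It is an extension of $R$ by the normal subgroup $S$.

\begin{lem}\label{simple}
The number $-m_{E_\theta,S}$ is the number of $S$-conjugacy classes of lifts $\alpha\colon R\to\Aut(S)$ of $\theta$ with $\alpha(R)\geq S$.
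\end{lem}

\begin{proof}
Write $E=E_\theta$. Let $B$ be the image of $E\to\Aut(S)$, and let $C$ be the kernel, which centralizes $S$. Let $x\in\Om(E)$ be the inflation of $\eps_B$. Then $t_{E,S}(x)=m_{B,S}=0$ by \eqref{almost}. The mark $x^Y$ is $1$ if $YC=E$, and $0$ otherwise.

If $Y$ is a supplement to $S$ with $YC=E$, then $Y\cap S$ is normal in $E$. So either $Y=E$, or $Y$ is a complement. The complements with $YC=E$ are the graphs of the lifts $\alpha$ with $\alpha(R)\geq S$. Such a graph $Y$ is self-normalizing, since $\Nm_S(Y)=C_S(Y)=1$, and it has $m_{Y,1}=1$. Its conjugates in $E=YS$ are its conjugates under $S$. The lemma now follows from \eqref{marks}.
\end{proof}

For a real number $s$, put
\[
 z_{G,N}(s)=\sum_{YN=G}\mu(Y,G)\,|Y\cap N|^s=|N|^s\,P_{G,N}(s)\,.
\]
Let $F$ be a free group of rank $r$ with a surjection onto $G/N$. This surjection has $|Y\cap N|^r$ lifts $F\to G$ with image in a given supplement $Y$. By M\"obius inversion it has exactly $z_{G,N}(r)$ surjective lifts.

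\begin{proof}[Proof of \textbf{Theorem \ref{D}}]
Choose a surjection $\pi\colon F\to Q$ from a free group of rank $r$, where $r$ is any large integer. Let $K$ be its kernel. For $R\leq Q$, the subgroup $F_R=\pi^{-1}(R)$ is free of rank $1+|Q:R|(r-1)$. Write $F_1$ for $\pi^{-1}(Q_S)$.

A lift $f\colon F\to G$ of $\pi$ gives, by conjugation on $S$, a lift $g\colon F_1\to\Aut(S)$ of $\omega\pi$. The assignment $f\mapsto g$ is a bijection from the $N$-conjugacy classes of lifts $f$ to the $S$-conjugacy classes of lifts $g$. To see this, fix one lift, and let $F$ act on $N$ through it. Then $F$ permutes the simple factors of $N$ transitively, and $F_1$ is the stabilizer of $S$. The two sets of classes are the nonabelian cohomology sets $H^1(F,N)$ and $H^1(F_1,S)$, and our map is the bijection of the nonabelian Shapiro lemma \cite[1.29]{borel-serre}.

The lift $f$ is surjective if and only if $f(K)=N$. A homomorphism to a product of nonabelian simple groups is onto if and only if its components are onto and have pairwise distinct kernels. Put $J=K\cap\ker g$. The components of $f|_K$ have kernels $xJx^{-1}$ for $x\in F/F_1$, and they are onto precisely when $g(K)=S$. Therefore
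\[
 f\text{ is surjective}\iff g(K)=S\ \text{ and }\ \Nm_F(J)=F_1\,.
\]
Let $b$ be the number of lifts $g$ satisfying the two conditions on the right. The group $N$ acts freely on the surjective lifts $f$, and $S$ acts freely on the lifts $g$ with $g(K)=S$. Hence $z_{G,N}(r)/|N|=b/|S|$.

For $Q_S\leq R\leq Q$, let $a_R$ be the number of lifts $g$ such that $g(K)=S$ and $F_R$ normalizes $J$. M\"obius inversion gives $b=\sum_R\mu(Q_S,R)\,a_R$. If $g(K)=S$, then $F_R$ normalizes $J$ if and only if $g$ extends to a homomorphism $F_R\to\Aut(S)$. The extension is unique, as it must be given by conjugation on $K/J\cong S$. It induces a homomorphism $\theta\colon R\to\Out(S)$ extending $\omega$. For a fixed $\theta$, these extensions correspond to the surjective lifts of $F_R\to R$ to $E_\theta$. Altogether,
\[
 \frac{z_{G,N}(r)}{|N|}=\frac{1}{|S|}\sum_{Q_S\leq R\leq Q}\mu(Q_S,R)
 \sum_{\substack{\theta\colon R\to\Out(S)\\ \theta|_{Q_S}=\omega}} z_{E_\theta,S}\bigl(1+|Q:R|(r-1)\bigr)\,.
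\]
Each side is a finite linear combination of functions $r\mapsto c^r$ with $c>0$. The two sides agree at all large integers, so they agree for every real $r$. At $r=1$ we get
\[
 m_{G,N}=\sum_{R}\mu(Q_S,R)\sum_\theta m_{E_\theta,S}\,.
\]
By Lemma \ref{simple}, the inner sum is $-n(R)$.
\end{proof}

\begin{thm}\label{section}
If some nonabelian simple group is a section of $G$ but not of $G/N$, then $(G,N)$ is null.
\end{thm}

\begin{proof}
We use induction on $|G|$. As in Theorem \ref{formation}, Lemma \ref{transitive} reduces us to the case that $N$ is a minimal normal subgroup. The given simple group is then a section of $N$. So $N$ is nonabelian, and its simple factor $S$ is not a section of $G/N$. All the numbers $n(R)$ in Theorem \ref{D} vanish, whence $m_{G,N}=0$.

Put $H=\Nm_G(S)$, and let $B$ be its image in $\Aut(S)$. Using a simplicial model of $\EP_B$, form the coinduced $G$-complex $X=\Map_H(G,\EP_B)$. It is a product of copies of $\EP_B$, one for each simple factor of $N$, and each simple factor acts only on its own copy. Thus
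\[
 X/N=\Map_H(G,\EP_B/S)\qquad\text{and}\qquad T(X)=\M_{B,S}\,.
\]
The last space is contractible by \eqref{almost}.

A supplement $Y$ satisfies $HY=G$, so $X^Y=(\EP_B)^{H\cap Y}$. In particular $X^G=\emptyset$. If $Y$ is proper and $X^Y$ is not contractible, then $H\cap Y$ maps onto $B$. In that case $S$ is a section of $Y$ but not of $Y/(Y\cap N)$, so $Y$ is null by induction. Corollary \ref{model} gives $\M_{G,N}\simeq T(X)$.
\end{proof}

\begin{que}
Can Theorem \ref{D} be proved without the Schreier conjecture?
\end{que}

\subsection{The probabilistic zeta function}

\begin{proof}[Proof of \textbf{Theorem \ref{F}}]
Since $P_{G,N}(s)=|N|^{-s}z_{G,N}(s)$, the first assertion says that $z_{G,N}'(1)=0$. Fix a prime $p$, and let $\nu_p(H)$ be the exponent of $p$ in $|H|$. For a finite $G$-set $X$, let $t_p(X)$ be the sum of $\nu_p(N_x)$ over the $G$-stable $N$-orbits $Nx\subseteq X$. This extends linearly to $\Omega(G)$, and \eqref{idempotent} gives
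\[
 z_{G,N}'(1)=|N|\sum_p t_p(\eps_G)\log p\,.
\]
So it suffices to prove that $t_p(\eps_G)=0$.

Consider the pairs $(\sigma,x)$ in which $x\in X$ and $\sigma=(P_0<\dots<P_k)$ is a normal chain of $p$-subgroups of $N_x$. We count the $G$-stable $N$-orbits of such pairs, with weight $(-1)^k\nu_p(P_0)$, in two ways.

First group them by the orbit of $x$, and apply Proposition \ref{matching}(2) to the group $G_x$ with both normal subgroups equal to $N_x$. Paired chains have the same bottom term, so their weights cancel. Only the Sylow vertex remains, with weight $\nu_p(N_x)$. The total is therefore $t_p(X)$.

Grouping them instead by the orbit of $\sigma$, we obtain
\[
 t_p(X)=\sum_{[\sigma]}(-1)^k\,\nu_p(P_0)\;t_{G_\sigma,N_\sigma}\bigl([X^{P_k}]\bigr)\,,
\]
where the sum is over the $G$-stable $N$-orbits of normal chains of $p$-subgroups of $N$. Terms with $P_0=1$ vanish. If $P_0\neq1$, then $G_\sigma\neq G$, because $O_p(N)=1$. So $t_p$ is a linear combination of functionals that factor through restriction to proper subgroups, and $t_p(\eps_G)=0$.

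The second assertion follows from the first and Theorem \ref{section}.
\end{proof}

\subsection{Canonicity under deflation}

Let $\sce$ be a conjugation-invariant set of subgroups of $G$. The $G$-complex $\EO_{\sce}$ has all its isotropy groups in $\sce$, and its $H$-fixed points are contractible for each $H\in\sce$ \cite{dwyer}. By obstruction theory, these two properties determine it up to $G$-equivalence. In the same way, $\lambda_{\sce}$ is a linear combination of the $[G/H]$ with $H\in\sce$, and has mark $1$ at each $H\in\sce$ \cite[Section 2.7]{bahran}. These two properties determine it, because the table of marks is triangular.

For a class $\fX$ of finite groups, let $\lambda_{\fX}(G)$ denote $\lambda_{\sce}$ with $\sce$ the set of subgroups of $G$ that belong to $\fX$.

\begin{prop}\label{canon}
For a class $\fX$ closed under quotients, the following are equivalent.
\begin{enumerate}
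\item Whenever $G/N\in\fX$ and $m_{G,N}\neq0$, we have $G\in\fX$.
\item For all $G$ and $N$, we have $\defl(\lambda_{\fX}(G))=\lambda_{\fX}(G/N)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). The element $\defl(\lambda_{\fX}(G))$ is a linear combination of orbits whose stabilizers lie in $\fX$. Its mark at a subgroup $H/N\in\fX$ is $t_{H,N}(x)$, where $x$ is the restriction of $\lambda_{\fX}(G)$ to $H$. By (1), each supplement $Y$ to $N$ in $H$ with $m_{Y,Y\cap N}\neq0$ lies in $\fX$, and so has $x^Y=1$. Lemma \ref{compare}(1) gives $t_{H,N}(x)=t_{H,N}(1)=1$. This proves (2).

If (1) fails, take a counterexample $(G,N)$ with $|G|$ minimal. Then $\lambda_{\fX}(G)$ and $1-\eps_G$ have the same mark at $G$, and at every proper supplement $Y$ with $m_{Y,Y\cap N}\neq0$. So the mark of $\defl(\lambda_{\fX}(G))$ at $G/N$ is $1-m_{G,N}\neq1$, and (2) fails.
\end{proof}

Since $m_{G,N}\neq0$ implies $\beta(G)\cong\beta(G/N)$ \cite[Chapter 5]{bouc-book}, condition (1) says that $G\in\fX$ whenever $\beta(G)\in\fX$.

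\begin{proof}[Proof of \textbf{Theorems \ref{C} and \ref{E}}]
The first sentence of Theorem \ref{E} follows from Theorem \ref{section}, applied to an $N$ with $\beta(G)=G/N$ and $m_{G,N}\neq0$.

Now let $\fF$ be a class as in either theorem. It is closed under quotients. By Theorem \ref{formation} or Theorem \ref{section}, a pair $(Y,K)$ with $Y/K\in\fF$ and $Y\notin\fF$ is null. Part (3) of Theorem \ref{C} therefore follows from Proposition \ref{canon}.

For part (1), let $H/N\in\fF$. The map induced by $f$ on the $H/N$-fixed points of the orbit spaces is $T_{H,N}(f)$. Every supplement to $N$ in $H$ that is not null lies in $\fF$. So $T_{H,N}(f)$ is an equivalence by Lemma \ref{compare}(2).

For part (2), apply part (1) to the map from $\EO_{\sce}$ to a point. It shows that each member of $\sde$ has contractible fixed points on $\EO_{\sce}/N$. The isotropy groups of $\EO_{\sce}/N$ have the form $HN/N$ with $H\in\sce$, so they lie in $\sde$. These two properties characterize $\EO_{\sde}$.
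\end{proof}

\begin{ex}
Let $G=S_5$ and $N=A_5$, and let $\sce$ be the set of nilpotent subgroups. Write $C_2$ for the subgroup generated by a transposition, and $V$ for a Klein four-subgroup of $A_5$. Collecting conjugate terms in \eqref{lambda} gives
\[
 \lambda_{\sce}=[G/D_8]+\tfrac12[G/C_6]-\tfrac12[G/C_2]+\tfrac14[G/C_5]-\tfrac13[G/V]+\tfrac1{12}[G/1]\,.
\]
The first three stabilizers are supplements, and their coefficients add up to $1$. The last three lie in $N$, and their coefficients add up to $0$. So $\defl(\lambda_{\sce})=1$, as Theorem \ref{C} predicts. For the same pair,
\[
 z_{G,N}(s)=60^s-5\cdot12^s-6\cdot10^s-10\cdot6^s+20\cdot3^s+60\cdot2^s-60\,,
\]
which has a double zero at $s=1$, in agreement with Theorem \ref{F}.

Saturation cannot be dropped from Theorem \ref{A}. The quaternion group $Q_8$ is not abelian, but $\beta(Q_8)=C_2\times C_2$ is. Nor can sections be replaced by composition factors in Theorem \ref{E}. Take $G=A_5\wr A_6$, formed with the action on six points, and $N=A_5^6$. In the notation of Theorem \ref{D}, the subgroup $Q_S=A_5$ is maximal in $Q=A_6$, the homomorphism $\omega$ is trivial, $n(A_5)=2$ and $n(A_6)=0$. Hence $m_{G,N}=-2$ and $\beta(G)=A_6$.
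\end{ex}

\end{document}
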